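\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\IK{{\mathbb K}}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\zbar{{\overline{z}}}
\def\wbar{{\overline{w}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{{\bf Critical points of $L^p$ mean distortion:}\\ {An elementary proof of regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider inner-variational critical points of the energy
\[
\mathsf{E}_p(f)=\int_\ID \IK^p(z,f)\,dz
\]
among planar mappings of finite distortion. Martin and Yao proved that these are smooth when $\IK(z,f)\in L^r_{loc}(\ID)$ for some $r>p+1$. Their proof uses the invertibility of Beltrami operators in the full critical interval, a consequence of Astala's area distortion theorem. We replace this by an elementary argument: we touch a real potential with paraboloids and integrate one differential inequality. The argument also reaches the endpoint $r=p+1$, and a radial example shows that this exponent cannot be lowered.
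\end{abstract}

\section{Introduction}

Let $\ID$ be the unit disk. We say that $f:\ID\to\IC$ is of finite distortion when
\begin{enumerate}
\item $f\in W^{1,1}_{loc}(\ID)$,
\item its Jacobian $J(z,f)=|f_z|^2-|f_\zbar|^2$ is nonnegative and locally integrable, and
\item $Df=0$ at almost every point where $J(z,f)=0$.
\end{enumerate}
Put $\mu_f=f_\zbar/f_z$ where $J(z,f)>0$, and $\mu_f=0$ elsewhere. Thus $f_\zbar=\mu_ff_z$ and $|\mu_f|<1$ almost everywhere. The distortion of $f$ is
\[
\IK_f=\IK(z,f)=\frac{1+|\mu_f|^2}{1-|\mu_f|^2}.
\]

\subsection{Critical points of mean distortion.}

Fix $p\geq1$. Iwaniec, Martin and Onninen \cite{IMO} conjectured that, among self-homeomorphisms of $\overline{\ID}$ with given boundary values, the minimum of $\mathsf{E}_p$ is attained by a diffeomorphism of $\ID$. They showed that any minimiser satisfies
\begin{equation}\label{inner}
2p\int_\ID \IK_f^p\,\frac{\overline{\mu_f}}{1+|\mu_f|^2}\,\varphi_\zbar\,dz=\int_\ID \IK_f^p\,\varphi_z\,dz,\qquad\forall\varphi\in C_0^\infty(\ID).
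\end{equation}
The main theorem of Martin and Yao \cite[Theorem 1.1]{MY} is a regularity theorem for this equation, under the hypothesis that $\IK_f\in L^r_{loc}(\ID)$ for some $r>p+1$. We give a new proof of it, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $p\geq1$, and let $f:\ID\to\IC$ be a solution of (\ref{inner}) of finite distortion with
\[
\IK_f\in L^{p+1}_{loc}(\ID).
\]
Then, after a change on a null set, $f$ and $\mu_f$ are $C^\infty$ and $|\mu_f|<1$ everywhere. Near each point $f=\phi\circ g$, where $g$ is a $C^\infty$ diffeomorphism and $\phi$ is holomorphic. In particular, if $f$ is locally injective, or injective off a null set, then it is a local diffeomorphism from $\ID$ onto $f(\ID)$.
\end{theorem}

In \cite{MY} the last conclusion is stated without mention of injectivity. Some such condition has to be understood, since $f(z)=z^2$ has $\mu_f=0$ and solves (\ref{inner}). It holds for the homeomorphisms and the mappings with a pseudo-inverse to which the theorem is applied there. For instance, we have the following.

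\begin{corollary}
A homeomorphic minimiser of $\mathsf{E}_p$ with $\IK_f\in L^{p+1}_{loc}(\ID)$ is a $C^\infty$ diffeomorphism of $\ID$.
\end{corollary}

No smaller exponent will do in Theorem \ref{main}.

\begin{theorem}\label{sharp}
For every $p\geq1$ there is a solution $f$ of (\ref{inner}) of finite distortion, injective on $\ID\setminus\{0\}$, such that $\IK_f\in L^r(\ID)$ for all $r<p+1$, but $f$ has no continuous extension to $0$.
\end{theorem}

\subsection{Earlier work and the method.}

Martin and Yao convert (\ref{inner}) into an autonomous Beltrami equation for a potential $F$, and we keep that reduction. For $p>1$ the difficulty is then to pass from $F\in W^{1,r/p}_{loc}$ to $F\in W^{1,2}_{loc}$. They do so by repeatedly applying the theorem of Astala, Iwaniec and Saksman \cite{AIS} on the invertibility of Beltrami operators, which rests on Astala's theorem \cite{As}. For linear Beltrami equations the corresponding endpoint is due to Petermichl and Volberg \cite{PV}. The same potential is used in the later papers \cite{MY2,MY3}.

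Our starting point is that $F_\zbar$ is real and positive, so $F=u_z$ for a real {\em subharmonic} function $u$. This puts the contact argument of Alexandrov, Bakelman and Pucci at our disposal, and it turns out to detect the exponent $p+1$ exactly. The passage to $W^{1,2}_{loc}$ then needs neither singular integrals nor quasiconformal mappings.

The contact inequality, Lemma \ref{contact}, is not new. For smooth functions it is a case of \v{S}ver\'ak's theorem \cite{Sv} that the determinant, cut off outside the positive definite matrices, is quasiconvex on symmetric matrices. For matrices of nonnegative trace the integrand in (\ref{L}) is a rescaling of the Burkholder--\v{S}ver\'ak function $L$, whose bearing on sharp exponents was explained by Baernstein and Montgomery-Smith \cite{BM}. The closest recent work is that of Guerra \cite{Gu}, who uses \v{S}ver\'ak's functions and Morse theory to prove that $L$ is quasiconvex on all symmetric matrices. The sharp $L^p$ norm of the Beurling transform has since been announced in \cite{A+}, and paraboloids give a sharp planar exponent for supersolutions in \cite{NT}. We use none of these results. Subharmonicity means that touching from one side is enough, and that takes only a few lines.

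\medskip

\S 2 proves Theorem \ref{main}. The main step is Lemma \ref{square}.

\S 3 proves Theorem \ref{sharp}, using the radial mappings of \cite[\S 8]{MY}.

\section{Smoothness; proof of Theorem \ref{main}.}

Write $\mu=\mu_f$ and $\IK=\IK_f$, and set
\[
s=1+\frac1p,\qquad \alpha=1-\frac1p,\qquad\mbox{so that }\ s+\alpha=2.
\]
Let $a$ and $b$ be the coefficients of $\varphi_\zbar$ and $\varphi_z$ in (\ref{inner}). Since $|\mu|^2=(\IK-1)/(\IK+1)$, we have
\begin{equation}\label{ab}
a=p\,\IK^{p-1}(\IK+1)\,\overline{\mu},\qquad |a|=p\,\IK^{p-1}\sqrt{\IK^2-1},\qquad b=\IK^p.
\end{equation}
The hypotheses say that $a,b\in L^s_{loc}(\ID)$ and $a_\zbar=b_z$ as distributions.

\begin{lemma}\label{potential}
There is a real $u\in W^{2,s}_{loc}(\ID)$ with $u_{zz}=a$ and $u_{z\zbar}=b$. The eigenvalues $\kappa_1\geq\kappa_2$ of its Hessian satisfy
\begin{equation}\label{cone}
\kappa_1+\kappa_2>0,\qquad |\alpha\kappa_1+s\kappa_2|\leq4\kappa_1^\alpha.
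\end{equation}
\end{lemma}
\noindent{\bf Proof.} The form $a\,dz+b\,d\zbar$ is closed, so by the Poincar\'e lemma it is $dF$ for some $F\in W^{1,s}_{loc}(\ID)$. Because $F_\zbar=b$ is real, the real form $F\,dz+\overline{F}\,d\zbar$ is also closed, and we write it as $du$. The eigenvalues of $D^2u$ are $2(b\pm|a|)$. Their sum is $4b>0$, and
\[
\alpha\kappa_1+s\kappa_2=4\Big(b-\frac{|a|}{p}\Big)=4\,\IK^{p-1}\big(\IK-\sqrt{\IK^2-1}\,\big).
\]
This lies between $0$ and $4\IK^{p-1}=4b^\alpha\leq4\kappa_1^\alpha$. \hfill $\Box$

\begin{lemma}\label{contact}
Let $v\in W^{2,1}(\ID)$ be real and compactly supported, with $\Delta v\geq-\omega$ for some nonnegative $\omega\in L^2(\ID)$. Let $\lambda_1\geq\lambda_2$ be the eigenvalues of $D^2v$, let $t>0$, and put $m=\min\{\lambda_1,t\}$. Then the following integrand is integrable and
\begin{equation}\label{L}
\int_\ID \big[\,m\lambda_2+t(\lambda_1-m)\,\big]\,dz\geq0.
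\end{equation}
\end{lemma}
\noindent{\bf Proof.} Let $P=(t-m)(t-\lambda_2)$. The integrand equals $P-t^2+t\Delta v$, and $\int_\ID\Delta v=0$. Also $P=0$ where $\lambda_1>t$, so the arithmetic-geometric mean inequality gives $0\leq P\leq(t+\omega/2)^2$. It therefore suffices to show that
\begin{equation}\label{abp}
\int_\ID P\,dz\geq\pi t^2.
\end{equation}

Suppose first that $v\in C_0^\infty(\ID)$, and let $T(z)=z-\nabla v(z)/t$. Given $\zeta\in\ID$, choose $z\in\IC$ minimising $\frac t2|z-\zeta|^2-v(z)$. At this point $T(z)=\zeta$ and $\lambda_1\leq t$. Moreover $z\in\ID$, since $T$ is the identity outside $\ID$. Thus the image of $\ID\cap\{\lambda_1\leq t\}$ under $T$ covers $\ID$. On that set the Jacobian of $T$ is $P/t^2$, so the area formula gives (\ref{abp}).

In general, mollify $v$ and $\omega$, extended by zero. Then $\Delta v_\varepsilon\geq-\omega_\varepsilon$, so $0\leq P_\varepsilon\leq(t+\omega_\varepsilon/2)^2$. Along a subsequence $P_\varepsilon\to P$ almost everywhere and the $\omega_\varepsilon$ have a common $L^2$ majorant. Now (\ref{abp}) follows by dominated convergence. \hfill $\Box$

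\begin{lemma}\label{square}
The function $u$ belongs to $W^{2,2}_{loc}(\ID)$.
\end{lemma}
\noindent{\bf Proof.} If $p=1$ then $s=2$ and there is nothing to prove, so assume $0<\alpha<1$. Take $\eta\in C_0^\infty(\ID)$ with $0\leq\eta\leq1$, and put $v=\eta u$. Then $D^2v=\eta D^2u+E$, where $E$ involves only $u$ and $\nabla u$. By the Sobolev embedding, $E\in L^2(\ID)$. The eigenvalues $\lambda_i$ of $D^2v$ differ from $\eta\kappa_i$ by at most the operator norm $|E|$. Since $\eta\leq\eta^\alpha$, we obtain from (\ref{cone})
\begin{equation}\label{conev}
\Delta v\geq-\omega,\qquad|\alpha\lambda_1+s\lambda_2|\leq\omega+4|\lambda_1|^\alpha,
\end{equation}
where $\omega=2|E|+4|E|^\alpha\in L^2(\ID)$. In particular $\lambda_1\geq-\omega/2$.

For $t>0$ and $m=\min\{\lambda_1,t\}$, consider the truncated square
\[
H_t=m\lambda_1+t(\lambda_1-m)=\begin{cases}\lambda_1^2,&\lambda_1\leq t,\\ 2t\lambda_1-t^2,&\lambda_1>t,\end{cases}
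\qquad\quad \Lambda(t)=1+\int_\ID H_t\,dz.
\]
We have $0\leq t^{-\alpha}H_t\leq t^{-\alpha}\omega^2+2|\lambda_1|^s$, and $t^{-\alpha}H_t\to0$ almost everywhere as $t\to\infty$. Since $\lambda_1\in L^s(\ID)$, the function $\Lambda$ is finite and
\begin{equation}\label{growth}
\Lambda(t)=o(t^\alpha)\qquad\mbox{as }t\to\infty.
\end{equation}
It is also $C^1$, with $\Lambda'(t)=2\int_\ID(\lambda_1-m)\,dz$.

Because $s+\alpha=2$, we have the pointwise identity
\[
s\big[\,m\lambda_2+t(\lambda_1-m)\,\big]=m(\alpha\lambda_1+s\lambda_2)-\alpha H_t+2t(\lambda_1-m).
\]
Integrating it, and using Lemma \ref{contact} and (\ref{conev}), we find
\[
\alpha(\Lambda-1)-t\Lambda'\leq\int_\ID|m|\,\big(\omega+4|\lambda_1|^\alpha\big)\,dz.
\]
Let $\theta=(1+\alpha)/2\in(\frac12,1)$. From $m^2\leq m\lambda_1\leq H_t$ we get $|m|\leq H_t^{1/2}$ and $|m||\lambda_1|^\alpha\leq(m\lambda_1)^\theta\leq H_t^\theta$. H\"older's inequality and $\Lambda\geq1$ now give a constant $C$, independent of $t$, such that
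\[
t\Lambda'\geq\alpha\big(\Lambda-C\Lambda^\theta\big).
\]
This says precisely that
\[
t\mapsto t^{-\alpha(1-\theta)}\big(\Lambda(t)^{1-\theta}-C\big)
\]
is nondecreasing. By (\ref{growth}) its limit at infinity is $0$. Hence $\Lambda(t)^{1-\theta}\leq C$ for every $t$. As $H_t$ increases to $\lambda_1^2$, we conclude that $\lambda_1\in L^2(\ID)$. By (\ref{conev}), also $\lambda_2\in L^2(\ID)$. Since $\eta$ was arbitrary, the lemma follows. \hfill $\Box$

\bigskip

What remains is classical $W^{1,2}$ theory. We shall use the following standard facts.
\begin{enumerate}
\item[(A)] (Morrey's estimate \cite{Mo}; see also \cite[Chapter 12]{GT}.) If $B$ is a disk, $G\in W^{1,2}(2B)$ and $|G_\zbar|\leq k|G_z|$ with $k<1$, then $\|G\|_{C^\gamma(B)}\leq C\|G\|_{L^2(2B)}$. Here $\gamma>0$ and $C$ depend only on $k$ and $B$.
\item[(B)] (Schauder theory \cite[Lemma 17.16]{GT}.) A $C^{2,\gamma}$ solution of an elliptic equation $\Psi(D^2u)=0$, with $\Psi$ smooth, is $C^\infty$.
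\item[(C)] (Isothermal coordinates \cite{Ch}.) If $\mu$ is $C^\infty$ and $|\mu|<1$, then near each point $g_\zbar=\mu g_z$ has a solution which is a $C^\infty$ diffeomorphism.
\item[(D)] (Needed only for $p=1$; \cite{GV} and \cite[\S 3.3]{AIM}.) A planar $W^{1,2}_{loc}$ mapping with almost everywhere positive Jacobian is continuous. A planar $W^{1,2}_{loc}$ homeomorphism is differentiable almost everywhere and takes null sets to null sets.
\end{enumerate}

\begin{lemma}\label{smooth}
The coefficient $\mu$ has a $C^\infty$ representative, and this satisfies $|\mu|<1$ everywhere in $\ID$.
\end{lemma}
\noindent{\bf Proof.} Let $p>1$. As a function of $\IK\in[1,\infty)$, the quantity $|a|^2=p^2(\IK^{2p}-\IK^{2p-2})$ has positive derivative and range $[0,\infty)$. So $b=\mathcal{B}(a)$ for a smooth radial function $\mathcal{B}:\IC\to[1,\infty)$. For $\IK>1$ put $\tau=\sqrt{1-\IK^{-2}}\in(0,1)$. Then
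\[
\Big(\frac{d|a|}{db}\Big)^2=\Big((p-1)\tau+\frac1\tau\Big)^2\geq2p-1.
\]
Thus $\mathcal{B}$ is Lipschitz with constant $k=(2p-1)^{-1/2}<1$, and the equation $u_{z\zbar}=\mathcal{B}(u_{zz})$ is uniformly elliptic.

By Lemma \ref{square}, $F=u_z\in W^{1,2}_{loc}(\ID)$. Its difference quotients $G=(F(\cdot+\xi)-F)/|\xi|$ are therefore bounded in $L^2_{loc}$ as $\xi\to0$, and they satisfy $|G_\zbar|\leq k|G_z|$. By (A) they are bounded in $C^\gamma_{loc}$. Hence $u\in C^{2,\gamma}_{loc}(\ID)$, and $u$ is smooth by (B). So $a$ and $\IK=b^{1/p}\geq1$ are smooth, and by (\ref{ab})
\[
\mu=\frac{\overline{a}}{p\,\IK^{p-1}(\IK+1)}\in C^\infty(\ID),\qquad|\mu|^2=\frac{\IK-1}{\IK+1}<1.
\]

Now let $p=1$, so that $b^2-|a|^2=1$ and $u$ is convex. This is a Monge--Amp\`ere equation (compare \cite[\S 6]{HMT}), and we use Lewy's change of variables, as in \cite{Ni}. The mapping $G=z+u_\zbar\in W^{1,2}_{loc}(\ID)$ has
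\[
G_z=1+b,\qquad G_\zbar=\overline{a}=\mu G_z,\qquad J(z,G)=2(1+b).
\]
It is continuous by (D), and $|G(z)-G(z')|\geq|z-z'|$ because $u$ is convex. So $G$ is a homeomorphism onto a domain, with a Lipschitz inverse $h$. By (D) we may invert its differential almost everywhere in $G(\ID)$, which gives
\[
h_w=\tfrac12,\qquad h_\wbar=-\tfrac12\,\mu\circ h.
\]
By Weyl's lemma, $2h=w+\overline{\psi}$ with $\psi$ holomorphic. We have $|\psi'|<1$ almost everywhere, and so everywhere by the maximum principle. Hence $h$ and $G$ are smooth orientation-preserving diffeomorphisms, and $\mu=G_\zbar/G_z$ is as claimed. \hfill $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{smooth}, $\IK$ is locally bounded. Since $|f_z|^2+|f_\zbar|^2=\IK\,J(z,f)$, it follows that $f\in W^{1,2}_{loc}(\ID)$. Near any point choose $g$ as in (C). As $f$ and $g$ solve the same Beltrami equation, $\phi=f\circ g^{-1}$ is a $W^{1,2}_{loc}$ solution of $\phi_\wbar=0$, and is therefore holomorphic. Thus $f=\phi\circ g$ is smooth.

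Near a zero of $\phi'$, the function $\phi$ is constant or conformally equivalent to a power $w^n$ with $n\geq2$. In neither case does it become injective after removing a null set. So under either injectivity hypothesis $\phi'$ has no zeros, and $f$ is a local diffeomorphism. \hfill $\Box$

\section{The exponent $p+1$; proof of Theorem \ref{sharp}.}

For $\rho=|z|\in(0,1]$, define $\ell(\rho)>0$ and $R(\rho)>0$ by
\begin{equation}\label{ell}
\rho^2e^{\ell}\sinh\ell\,\cosh^{p-1}\ell=1,\qquad \frac{\rho R'}{R}=e^{-\ell},\qquad R(1)=1,
\end{equation}
and let $f(z)=R(\rho)z/\rho$. Then $\mu_f=-\tanh(\ell/2)\,z/\zbar$ and $\IK_f=\cosh\ell$.

As $\rho\to0$, both $e^\ell$ and $\IK_f$ are comparable to $\rho^{-2/(p+1)}$. So $\IK_f\in L^r(\ID)$ exactly when $r<p+1$. Also $R'/R$ is integrable on $(0,1)$, so $R(0+)>0$. Thus $f$ is a diffeomorphism of the punctured disk onto an annulus, with no continuous extension to $0$. It has finite distortion in $\ID$, since $f$ is bounded, $|Df|\leq1/\rho$, and $J(z,f)=RR'/\rho$ is integrable.

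It remains to check (\ref{inner}). Here $b=\cosh^p\ell$ and $a=-A\,\zbar/z$, where $A=p\cosh^{p-1}\ell\,\sinh\ell$. Away from $0$, the equation $a_\zbar=b_z$ reads $(A+b)'+2A/\rho=0$. After division by $A$ this becomes
\[
\big(1+\coth\ell+(p-1)\tanh\ell\big)\,\ell'+\frac2\rho=0,
\]
which is the logarithmic derivative of the first equation in (\ref{ell}).

Integrating by parts over $\{|z|>\varepsilon\}$ therefore leaves only a constant multiple of
\[
\oint_{|z|=\varepsilon}\varphi\,(a\,dz+b\,d\zbar).
\]
The constant $\varphi(0)$ contributes nothing, because $a$ and $b$ are even. The contribution of $\varphi-\varphi(0)$ is $O(\varepsilon^{2-2p/(p+1)})$, which tends to $0$. Hence (\ref{inner}) holds in $\ID$. \hfill $\Box$

\end{document}
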